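\documentclass[english,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SV}{\mathcal{SV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ker}{\mathrm{Ker}}

\title{Gibbs probabilities for weighted shifts: a short proof of the Ruelle-Perron-Frobenius theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We give a short proof of the Ruelle-Perron-Frobenius theorem of Lopes, Messaoudi, Stadlbauer and Vargas for a weighted shift $L$ on $c_0(\R)$ or $l^p(\R)$, $1\le p<\infty$. For a normalized potential, the iterates $u_n$ of a H\"older function under the transfer operator satisfy $\sum_n\int(u_n-u_{n+1}\circ L)^2d\mu<\infty$ for every stationary probability $\mu$. Since the vectors annihilated by a power of $L$ are dense, this forces $u_n$ to converge to a constant. Uniqueness, attraction and mixing of the Gibbs probability follow, with no coupling or transport metric. The eigenfunction is obtained as a monotone limit, and its uniqueness requires no condition on the tails of the {\it a priori} probability.

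\section{Introduction}

The purpose of this note is to prove all four items of Theorem 1 of \cite{LMSV} by an elementary argument. That theorem attaches to a weighted shift $L$, a bounded H\"older potential $A$ and an {\it a priori} probability on $\Ker(L)$ a leading eigenfunction of the Ruelle operator and a mixing invariant probability with full support. Invariant measures of this kind are a central topic in linear dynamics (see \cite{BaMa,GriMa}).

The difficulty is that $X$ is not locally compact, and that a normalized H\"older potential need not have bounded distortion. In \cite{LMSV}, the eigenfunction comes from a family of discounted fixed point problems and the Arzel\`a-Ascoli theorem. The Gibbs probability comes from the method of Hairer and Mattingly \cite{HaM}. This involves a change of metric, Kantorovich duality, a local contraction estimate, a coupling for distant points, and a contraction estimate depending on the tails of the measures. Lopes and Vargas \cite{LV} allow potentials that are unbounded below, following the same outline and adapting \cite{CSS} for the eigenfunction. General convergence criteria for Markov chains on Polish spaces are also available, based on generalized couplings \cite{KS} or on lower bounds for transition probabilities \cite{WW}. None of these results is used here.

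Our argument needs no contraction estimate for measures. Let $P$ be a normalized Ruelle operator, $\mu$ a probability fixed by $P^*$, and $u_n=P^n\varphi$. Expanding a square gives
\[
\int (u_n-u_{n+1}\circ L)^2\,d\mu=\int u_n^2\,d\mu-\int u_{n+1}^2\,d\mu .
\]
The right side telescopes, so $u_n-u_{n+1}\circ L\to0$ almost everywhere. By equicontinuity and full support, this holds everywhere. Every finitely supported vector $x$ reaches $0$ under iteration of $L$, so $u_n(x)-u_n(0)\to0$ for such $x$, and then for all $x$.

The ingredients are classical, and the contribution lies in combining them. Deducing convergence from equicontinuity and density of preimages goes back to Keane \cite{Ke} and Walters \cite{Wa}, who work on compact spaces with a maximum principle. The identity above takes the place of that principle. It is the orthogonality relation for the reverse martingale differences used by Gordin \cite{Go}. Lemma \ref{support} is the irreducibility argument of Silva, Mesquita and Matias \cite[Section 3]{SMM}. Lemma \ref{holder} is a form of the usual distortion and Doeblin-Fortet estimates. The tightness estimate is essentially that of \cite{LMSV}, and we combine it with Krylov-Bogolyubov averaging. Part a) uses two standard devices for positive operators: iterating an upper limit, and the Collatz-Wielandt comparison. Unlike the uniqueness argument in \cite{LMSV}, it does not appeal to item b), whose hypothesis on the tails is absent from item a).

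The note has the following structure. Section \ref{prelim} fixes the notation. Section \ref{main} contains the theorem and its complete proof. Section \ref{ext}, which is not needed for that proof, treats other operators with a contracting right inverse.

\section{Preliminaries}\label{prelim}

Let $X$ be $c_0(\R)$ or $l^p(\R)$, $1\le p<\infty$, with norm $\|\cdot\|$ and canonical basis $(e_k)_{k\geq 1}$. Given weights $0<c<\alpha_n<c'$, define the {\it weighted shift} $L$ and its right inverse $S$ by
\[
Lx=(\alpha_1x_2,\alpha_2x_3,\ldots),\qquad Sx=(0,x_1/\alpha_1,x_2/\alpha_2,\ldots).
\]
Put $\beta_k^n=\alpha_k\cdots\alpha_{k+n-1}$, $\beta_k^0=1$ and $d_n=\inf_k\beta_k^n$, so that $\|S^n\|=1/d_n$. We fix $\alpha\in(0,1]$ and assume throughout that
\begin{equation}\label{d}
d:=\sum_{n\ge1}d_n^{-\alpha}<\infty .
\end{equation}
In particular $d_n\to\infty$ and $\sum_n1/\beta_1^n<\infty$.

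The space $\Ker(L^n)$ is spanned by $e_1,\ldots,e_n$, so $\bigcup_n\Ker(L^n)$ is dense in $X$. If $\kappa=(\kappa_0,\kappa_1,\ldots)$ is a positive sequence belonging to $X$, then the box
\[
K(\kappa)=\{x\in X:\ |x_{j+1}|\le\kappa_j\text{ for all }j\ge0\}
\]
is compact, since it is closed and bounded and its elements have uniformly small tails.

We write $\cH$ for the Banach space of bounded $\alpha$-H\"older functions $X\to\R$, denoted $\Lip_b(D_X^\alpha,X)$ in \cite{LMSV}. Its norm is
\[
\|\varphi\|_\cH=\|\varphi\|_\infty+\Lip(\varphi),\qquad
\Lip(\varphi)=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\|x-y\|^\alpha}.
\]
The pointwise upper limit of a bounded sequence in $\cH$ belongs to $\cH$. Consequently, if such a sequence tends to $0$ on a dense set, it tends to $0$ everywhere.

A continuous function $A$ has {\it summable variation}, written $A\in\SV(X)$, if $V(A):=\sum_{n\ge1}V_n(A)<\infty$, where
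\[
V_n(A)=\sup\{|A(x)-A(y)|:\ x_i=y_i\text{ for }1\le i\le n\}.
\]

All probabilities are Borel and $\sigma$-additive, and weak-$*$ convergence is convergence against bounded continuous functions. We use two textbook facts (see \cite{Bi}). First, a tight sequence of probabilities has a weak-$*$ convergent subsequence (Prokhorov). Second, bounded Lipschitz functions determine probabilities and their weak-$*$ convergence, and are dense in $L^1$ of every probability. These functions belong to $\cH$.

\section{The RPF theorem for weighted shifts}\label{main}

As in \cite{LMSV}, the {\it a priori} probability $m$ is a fixed probability on $\R$ whose support is $\R$.

\begin{definition}
The Ruelle operator of $A\in\cH$ acts on bounded Borel functions by
\[
\cL_A\varphi(x)=\int_\R (e^A\varphi)(re_1+Sx)\,dm(r).
\]
Its dual acts on finite measures by $\int\varphi\,d(\cL_A^*\nu)=\int\cL_A\varphi\,d\nu$. The potential $A$ is normalized if $\cL_A1=1$.
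\end{definition}

Since $re_1+Sx$ is a preimage of $x$ with first coordinate $r$, we have
\begin{equation}\label{basic}
\cL_A\big(\varphi\cdot(g\circ L)\big)=g\,\cL_A\varphi,
\qquad
\cL_A1_{\{|x_1|>R\}}\le e^{\|A\|_\infty}\,m(|r|>R).
\end{equation}
Let $A_n=\sum_{j=0}^{n-1}A\circ L^j$, and let $m_n$ be the image of $m^{\otimes n}$ under the map $(r_0,\ldots,r_{n-1})\mapsto\sum_jr_jS^je_1$. This map is a linear isomorphism onto $\Ker(L^n)$, so $m_n$ has support $\Ker(L^n)$. By induction,
\begin{equation}\label{iterate}
\cL_A^n\varphi(x)=\int (e^{A_n}\varphi)(z+S^nx)\,dm_n(z).
\end{equation}

\begin{lemma}\label{holder}
Let $A,\varphi\in\cH$ and $n\ge1$.
\begin{enumerate}[a)]
\item $\|\cL_A^n\varphi\|_\cH\le C\,\|\cL_A^n1\|_\infty\|\varphi\|_\cH$, where $C=1+d+2d\,\Lip(A)$.
\item If $A\in\SV(X)$ and $\varphi\ge0$, then for all $x,y\in X$,
\[
\cL_A^n\varphi(x)\le e^{V(A)}\Big(\cL_A^n\varphi(y)+d_n^{-\alpha}\,\Lip(\varphi)\,\|x-y\|^\alpha\,\cL_A^n1(y)\Big).
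\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x'=z+S^nx$ and $y'=z+S^ny$. For $1\le i\le n$, the points $L^{n-i}x'$ and $L^{n-i}y'$ differ by $S^i(x-y)$. This vector has norm at most $\|x-y\|/d_i$, and its first $i$ coordinates vanish. Hence
\begin{align*}
|\varphi(x')-\varphi(y')|&\le d_n^{-\alpha}\,\Lip(\varphi)\,\|x-y\|^\alpha,\\
|A_n(x')-A_n(y')|&\le\min\{d\,\Lip(A)\,\|x-y\|^\alpha,\ V(A)\}.
\end{align*}
Inserting these bounds in \eqref{iterate}, with $V(A)$ in the second, gives b). Using instead the H\"older bound and the inequality $|e^a-e^b|\le|a-b|(e^a+e^b)$, we get
\[
\Lip(\cL_A^n\varphi)\le\|\cL_A^n1\|_\infty\big(d\,\Lip(\varphi)+2d\,\Lip(A)\|\varphi\|_\infty\big).
\]
Adding $\|\cL_A^n\varphi\|_\infty\le\|\cL_A^n1\|_\infty\|\varphi\|_\infty$ gives a).
\end{proof}

\begin{lemma}\label{support}
Let $A\in\cH$, let $U\subset X$ be open and non-empty, and let $x\in X$. Then $\cL_A^n1_U(x)>0$ for all large $n$. Consequently, every probability fixed by $\cL_A^*$ has full support.
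\end{lemma}

\begin{proof}
Choose a finitely supported $z\in U$. For large $n$ we have $z\in\Ker(L^n)$ and $z+S^nx\in U$. The integrand in \eqref{iterate} is then positive near $z$, which lies in the support of $m_n$. This proves the first claim. If $\cL_A^*\mu=\mu$, it follows that $\sum_n\mu(U)=\int\sum_n\cL_A^n1_U\,d\mu>0$.
\end{proof}

\begin{definition}[\cite{LMSV}]\label{tails}
The probability $m$ has adapted tails if for each $\epsilon>0$ there is a positive sequence $(\kappa_n)_{n\ge1}\in X$ with $\sum_{n\ge1}m(|r|>\beta_1^n\kappa_n)<\epsilon$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{LMSV}}]\label{RPF}
Let $L$ be a weighted shift on $X=c_0(\R)$ or $X=l^p(\R)$, $1\le p<\infty$, satisfying \eqref{d}, and let $A\in\cH$.
\begin{enumerate}[a)]
\item Suppose $A\in\SV(X)$. The spectral radius $\lambda_A$ of $\cL_A$ on $\cH$ is positive, and there is $\psi_A\in\cH$ with $\inf\psi_A>0$ and $\cL_A\psi_A=\lambda_A\psi_A$. Every non-negative eigenfunction in $\cH$, for any eigenvalue, is a multiple of $\psi_A$.
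\item Suppose that $m$ has adapted tails and $A$ is normalized. Then $\cL_A^*$ fixes exactly one probability $\mu_A$, and $(\cL_A^*)^n\nu\to\mu_A$ weak-$*$ for every probability $\nu$. The measure $\mu_A$ is $L$-invariant and mixing, hence conservative and ergodic.
\item Suppose that $m$ has adapted tails and $A\in\SV(X)$, and put
\[
\overline A=A+\log\psi_A-\log\psi_A\circ L-\log\lambda_A .
\]
Then $\cL_{\overline A}^*$ fixes exactly one probability $\mu_A$, and it is $L$-invariant and mixing.
\item If $A\in\SV(X)$, every probability $\mu_A$ fixed by $\cL_{\overline A}^*$ has support $X$. In particular, its support contains $\pi_1^{-1}(\mathrm{supp}(m))$, where $\pi_1(x)=x_1$. The same holds for the measure in b).
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part a)} Write $V=V(A)$, $\lambda=\lambda_A$, $a_n=\inf\cL_A^n1>0$ and $b_n=\sup\cL_A^n1$. By Lemma \ref{holder} a), the norm of $\cL_A^n$ on $\cH$ lies between $b_n$ and $Cb_n$. The spectral radius formula therefore gives $\lambda=\lim b_n^{1/n}$. Since $a_n^k\le\cL_A^{nk}1\le b_n^k$ for all $k$, we get $a_n\le\lambda^n\le b_n$. Lemma \ref{holder} b) with $\varphi=1$ gives $b_n\le e^Va_n$. Thus $Q=\lambda^{-1}\cL_A$ satisfies
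\[
e^{-V}\le Q^n1\le e^V,
\]
and by Lemma \ref{holder} a) the powers of $Q$ are uniformly bounded on $\cH$.

Let $h=\limsup_nQ^n1$. Then $h\in\cH$ and $h\ge e^{-V}$, and Fatou's lemma for bounded sequences gives $Qh\ge h$. Hence $Q^nh$ is increasing and bounded in $\cH$. Its pointwise limit $\psi=\psi_A$ belongs to $\cH$, is at least $e^{-V}$, and satisfies $Q\psi=\psi$ by monotone convergence. It follows that $\overline A\in\cH$, and by \eqref{basic} that $\cL_{\overline A}\,g=Q(\psi g)/\psi$ for all bounded Borel $g$. In particular, $\overline A$ is normalized.

Now let $\varphi\in\cH$ be non-negative and non-zero, with $Q\varphi=\theta\varphi$. By Lemma \ref{support}, $\varphi>0$ everywhere. The function $g=\varphi/\psi$ satisfies $\cL_{\overline A}\,g=\theta g$, and taking suprema gives $\theta\le1$. For $R>0$, the compact box $K=K\big((R/\beta_1^j)_{j\ge0}\big)$ is mapped into itself by $x\mapsto re_1+Sx$ whenever $|r|\le R$. At a point $x$ minimizing $g$ on $K$, \eqref{basic} therefore gives
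\[
\theta g(x)=\cL_{\overline A}\,g(x)\ge g(x)\big(1-e^{\|\overline A\|_\infty}m(|r|>R)\big).
\]
Dividing by $g(x)$ and letting $R\to\infty$ shows that $\theta=1$.

The function $f=\varphi-(\inf g)\psi$ thus satisfies $Qf=f$ and $\inf f=0$. Apply Lemma \ref{holder} b) to $f$, divide by $\lambda^n$ and let $n\to\infty$. This yields $f(x)\le e^Vf(y)$ for all $x,y$. Hence $f=0$, and $\varphi$ is a multiple of $\psi$.

\medskip
\noindent\textit{Part b)} Write $P=\cL_A$, so that $P1=1$.

\smallskip
{\it Existence.} Let $\nu_n=(P^*)^n\delta_0$, which is carried by $\Ker(L^n)$. Given $\epsilon>0$, take $(\kappa_j)_{j\ge1}$ from Definition \ref{tails}, and choose $\kappa_0>0$ with $m(|r|>\kappa_0)<\epsilon$. The first coordinate of $L^jx$ is $\beta_1^jx_{j+1}$. So for $0\le j<n$, \eqref{basic} gives
\[
\nu_n(|x_{j+1}|>\kappa_j)=P^{n-j}1_{\{|x_1|>\beta_1^j\kappa_j\}}(0)\le e^{\|A\|_\infty}m(|r|>\beta_1^j\kappa_j).
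\]
Summing over $j$, we get $\nu_n(X\setminus K(\kappa))\le2e^{\|A\|_\infty}\epsilon$ for every $n$. The averages $\frac1N\sum_{n<N}\nu_n$ are therefore tight. Let $\mu$ be a subsequential limit. For $\varphi\in\cH$, the continuous function $P\varphi-\varphi$ has integral $(P^N\varphi(0)-\varphi(0))/N\to0$ against these averages. Hence $P^*\mu=\mu$.

\smallskip
{\it Convergence.} Fix $\varphi\in\cH$, and put
\[
u_n=P^n\varphi,\qquad w_n=u_n-u_{n+1}\circ L .
\]
Both sequences are bounded in $\cH$, by Lemma \ref{holder} a). Expanding the square and using \eqref{basic}, we find $P(w_n^2)=P(u_n^2)-u_{n+1}^2$. Integrating against $\mu$ and summing,
\[
\sum_{n\ge0}\int w_n^2\,d\mu=\sum_{n\ge0}\Big(\int u_n^2\,d\mu-\int u_{n+1}^2\,d\mu\Big)\le\|\varphi\|_\infty^2 .
\]
So $w_n\to0$ on a set of full measure. This set is dense by Lemma \ref{support}, and hence $w_n\to0$ everywhere. For fixed $k$ and $x\in\Ker(L^k)$, it follows that
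\[
u_n(x)-u_{n+k}(0)=\sum_{j=0}^{k-1}w_{n+j}(L^jx)\longrightarrow0 .
\]
Subtracting the same relation for $x=0$ shows that $u_n-u_n(0)\to0$ on the dense set $\bigcup_k\Ker(L^k)$, and hence everywhere. Since $\int u_n\,d\mu=\int\varphi\,d\mu$, dominated convergence gives $u_n(0)\to\int\varphi\,d\mu$. Therefore
\begin{equation}\label{limit}
P^n\varphi(x)\longrightarrow\int\varphi\,d\mu\qquad\text{for all }x\in X,\ \varphi\in\cH .
\end{equation}

\smallskip
{\it Conclusion.} Integrating \eqref{limit} against any probability $\nu$ gives $(P^*)^n\nu\to\mu$. In particular, $\mu_A=\mu$ is the only fixed probability. For $\varphi\in\cH$ and bounded Borel $g$, \eqref{basic} and \eqref{limit} give
\[
\int\varphi\cdot(g\circ L^n)\,d\mu=\int g\,P^n\varphi\,d\mu\longrightarrow\int\varphi\,d\mu\int g\,d\mu .
\]
The equality, with $\varphi=1$, shows that $\mu$ is $L$-invariant. The limit extends to $\varphi\in L^1(\mu)$ by density, so $\mu$ is mixing, and hence ergodic. It is conservative by Poincar\'e recurrence.

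\medskip
\noindent\textit{Part c)} We saw in Part a) that $\overline A$ belongs to $\cH$ and is normalized, so b) applies to it.

\medskip
\noindent\textit{Part d)} This is Lemma \ref{support}, applied to $\overline A$, or to $A$ in the case of b).
\end{proof}

\section{Extension to other right invertible operators}\label{ext}

Section 4 of \cite{LMSV} considers surjective operators on separable Banach spaces. There the Ruelle operator depends on a choice of base point in each fiber. We make this choice explicit by means of a right inverse.

Let $T$ be a bounded operator on a separable Banach space $X$ with $0<\dim\Ker(T)<\infty$. Let $S$ be a bounded operator with $TS=I$ such that $d_n:=1/\|S^n\|$ satisfies \eqref{d}. For a probability $m$ with support $\Ker(T)$, define
\begin{align*}
\cL_A\varphi(x)&=\int(e^A\varphi)(z+Sx)\,dm(z),\\
V_n(A)&=\sup\{|A(x)-A(y)|:\ x-y\in S^nX\}.
\end{align*}
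Following \cite{LMSV}, we say that $m$ has {\it strong adapted tails} if for each $\epsilon>0$ there is a positive summable sequence $(\kappa_n)$ with $\sum_{n\geq 1}m(\|z\|>d_n\kappa_n)<\epsilon$. Let $Y$ be the closure of $\bigcup_n\Ker(T^n)$.

\begin{proposition}
With strong adapted tails in place of adapted tails, items a), b) and c) of Theorem \ref{RPF} hold for $T$, where the uniqueness in a) refers to everywhere positive eigenfunctions. The measures in b) and c) have support $Y$.
\end{proposition}

\begin{proof}
Replace the coordinates by $z_j(x)=(I-ST)T^jx\in\Ker(T)$. Every $x\in\Ker(T^n)$ equals $\sum_{j<n}S^jz_j(x)$, so \eqref{iterate} holds with $m_n$ of support $\Ker(T^n)$. The proof of Lemma \ref{holder} is unchanged. For positive summable $\kappa$, replace the box by
\[
K(\kappa)=\Big\{\sum_{j\ge0}S^jz_j:\ z_j\in\Ker(T),\ \|z_j\|\le d_j\kappa_j\Big\},
\]
a continuous image of a product of compact balls. Part a) now applies with $\kappa_j=R/d_j$. The existence step of Part b) applies with the events $\{\|z_j(x)\|>d_j\kappa_j\}$.

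The space $Y$ is invariant under $T$ and $S$, and $\bigcup_n\Ker(T^n)$ is dense in it. Lemma \ref{support} and the convergence step, applied on $Y$, give a fixed probability $\mu$ with support $Y$ such that \eqref{limit} holds for $x\in Y$. The function $q=\limsup_n|P^n\varphi-\int\varphi\,d\mu|$ belongs to $\cH$ and vanishes on $Y$. By Fatou's lemma and \eqref{iterate},
\[
q(x)\le P^kq(x)\le\Lip(q)\,\|S^kx\|^\alpha\longrightarrow0\qquad(k\to\infty).
\]
So \eqref{limit} holds on $X$, and the rest of the proof is unchanged.
\end{proof}

In this generality the support need not be the whole space. For $T(x,t)=(Lx,2t)$ on $l^p(\R)\oplus\R$, every invariant probability is carried by $\{t=0\}$.

\end{document}
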